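\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\St}{St}
\def\Nm{\mathrm{Nm}}
\def\oF{\mathfrak o_F}
\def\pF{\mathfrak p_F}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
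\def\fR{\mathfrak R}
\def\cW{\mathcal W}
\def\cH{\mathcal H}
\def\cB{\mathcal B}
\def\cP{\mathcal P}
\def\bK{\mathbf K}
\def\bL{\mathbf L}

\begin{document}

\title[Symplectic groups in characteristic two]{Symplectic groups in characteristic two: endoscopic subgroups and Jordan sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a local field of characteristic two, the endoscopic groups of a symplectic group are subgroups of it. We show that they can replace twisted Levi subgroups in the construction of wildly ramified representations. We obtain an explicit equivalence, commuting with parabolic induction, between the representations of bounded depth of such a subgroup and a product of Bernstein blocks of the symplectic group. It yields cuspidal representations together with their exact reducibility points. Over a sufficiently ramified $2$-adic field we get in this way all cuspidal representations whose Langlands parameter is the sum of a tame parameter and of wild quadratic twists of even-dimensional tame parameters.
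\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $F$ be a non-archimedean local field of residual characteristic $p$ and let $\pi$ be a cuspidal\footnote{Representations are smooth and complex, cuspidal representations are irreducible, and parabolic induction is normalized.} representation of $G=\Sp(2N,F)$. Its \emph{Jordan set} $\Jord(\pi)$ records the pairs $(\sigma,s)$, with $\sigma$ a self-dual cuspidal representation of a general linear group and $s\ge1$ real, for which $\sigma|\det|^s\otimes\pi$ induces reducibly. In characteristic zero, knowing this set is the same as knowing the Langlands parameter of $\pi$, by Arthur \cite{Arthur} and M\oe glin \cite{Mo}. One would like to read it from data that construct $\pi$.

For odd $p$ such data were given by Stevens \cite{St}. From them Blondel, Henniart and Stevens computed the Jordan set up to unramified twists \cite{BHS}, and then exactly for simple cuspidal representations \cite{BHS2}. The epipelagic and toral cases are treated by Tam \cite{Tam} and Oi \cite{Oi}. Much less is known for $p=2$. Henniart and Oi \cite{HO} found the parameters of the simple cuspidal representations. Yu's construction \cite{Yu} from twisted Levi subgroups was extended to $p=2$ by Fintzen and Schwein \cite{FS} and by Takaya \cite{Ta}. Very recent preprints \cite{P1,P2} construct cuspidal representations and types with no hypothesis on $p$; as far as we know, they do not compute Jordan sets.

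Twisted Levi subgroups cannot be expected to suffice when $p=2$. Wild inertia may then act through an involution of $\SO(2N+1,\mathbb C)$, whose centralizer is dual to an endoscopic group $\SO(2m)\times\Sp(2N-2m)$. Our starting point is that in characteristic two this group \emph{is a subgroup of $G$}, because the polar form of a quadratic form is alternating.

\medskip

So let $F$ have characteristic two. Split the symplectic space as $V_0\perp\dots\perp V_n$, choose unramified quadratic forms $Q_i$ on $V_i$ ($i\geq1$) refining the symplectic form, and put
$$H=\Sp(V_0)\times\Or(Q_1)\times\dots\times\Or(Q_n)\subset G .$$
Let $\chi_0=1,\chi_1,\dots,\chi_n$ be quadratic characters of $F^\times$ such that the products $\chi_i\chi_j$, $i\ne j$, are ramified, and let $a$ be the least depth of these products. Fix $0\le r<a/2$. Our main result (Theorem~\ref{main}) is \emph{an explicit equivalence $\bL$ from the representations of $H$ of depth at most $r$ onto a product of Bernstein blocks of $G$. It preserves cuspidality and commutes with parabolic induction.} It sends compactly induced representations to compactly induced ones.

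Let $\pi=\bL(\pi_0\otimes\dots\otimes\pi_n)$, where the $\pi_i$ are arbitrary cuspidal representations of depth at most $r$, tame or wild, generic or not. For every $\sigma$ of depth at most $r$ we get
$$(\sigma\chi_i\nu_i,s)\in\Jord(\pi)\iff(\sigma,s)\in\Jord(\pi_i),$$
where $\nu_i$ is the product of the discriminant characters of $Q_{i+1},\dots,Q_n$ (Theorem~\ref{jordan}). No ambiguity of unramified twist remains. When the $\pi_i$ have depth zero, these pairs make up the whole Jordan set. After transfer to a sufficiently ramified $2$-adic field, we obtain exactly once each cuspidal representation whose parameter has the form $\bigoplus\chi_i\otimes\phi_i$, with $\phi_i$ tame and of even dimension for $i\ge1$ (Theorem~\ref{packets}).

Here is an example. Let $F=k_F((t))$, let $Q$ be the standard split form on $F^8$, let $a$ be odd, and let $J$ be the group of $g\in\Sp(8,\oF)$ that preserve $Q$ modulo $t^{(a+1)/2}$. Quadratic forms are linear forms on the Lie algebra of $G$, and
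$$g\longmapsto(-1)^{\operatorname{Tr}_{k_F/\mathbb F_2}\operatorname{Res}\,t^{-a}\langle Q,\,g^{-1}dg\rangle}$$
is a character of $J$. Tensor it with a unipotent cuspidal representation of $\Or^+(8,k_F)$ and induce. The result is cuspidal, with Jordan set $\{(\chi,2),(\chi',2),(1,1)\}$, where $\chi$ is the Artin--Schreier character of $t^{-a}$ and $\chi'$ is its unramified quadratic twist.

We do not solve the whole dyadic problem. Simple cuspidal representations, for instance, do not come from a proper subgroup $H$, and we say nothing about $\mathbb Q_2$. When the $\pi_i$ have positive depth, we prove that the pairs above exhaust $\Jord(\pi)$ only if their number is the one predicted by M\oe glin's dimension formula.

\medskip

The equivalence is in the tradition of the Hecke algebra isomorphisms of Howe and Moy \cite{HM}. We build it from coefficient systems on the building of $H$. The closest earlier work is that of Dat and Fintzen \cite{DF}, who use coefficient systems of Heisenberg--Weil representations to reduce tame blocks to depth zero on twisted Levi subgroups. Two things change here. The Lie algebra of $H$ has in general no invariant complement in that of $G$, and we use the logarithmic derivative $g^{-1}dg$ to extend characters. Finite Weil representations are badly behaved in characteristic two (see \cite{FS}), and we find all those we need, with coherent signs, inside one Weil representation over $F$. It is built from orthogonal--symplectic dual pairs of the kind studied by Blasco \cite{Bl} after Weil \cite{We}.

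Section \ref{framework} collects what we need on forms and coefficient systems. In section \ref{groups} we construct the compact subgroups and their representations, and in section \ref{inter} we compute their intertwining. Section \ref{equiv} proves the equivalence. Jordan sets and Langlands parameters are deduced in section \ref{params}.

\section{Framework and method}\label{framework}

\subsection{Forms in characteristic two}
Let $F=k_F((t))$, where $k_F$ is finite of even cardinality $q$. Put $D=t\,\frac{d}{dt}$ and $\psi(\sum x_lt^l)=(-1)^{\operatorname{Tr}_{k_F/\mathbb F_2}x_0}$, so that $\psi\circ D=1$. For $f\in t^{-1}k_F[t^{-2}]$ we have $Df=f$, hence
\begin{equation}\label{parts}
\psi(fDx)=\psi(fx)\qquad(x\in F).
\end{equation}
By Schmid's formula, $\chi_f(x)=\psi(fDx/x)$ is the Artin--Schreier character of $f$. Its depth is $-\val f$ if $f\neq0$. Every character of $F^\times$ with trivial square is an unramified twist of a unique $\chi_f$.

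Let $(V,B)$ be a symplectic space, with adjoint map $Z\mapsto Z^*$, and let $G=\Sp(V)$. Its Lie algebra $\fg=\{Z=Z^*\}$ contains
$$\Alt(V)=\{M+M^*\}=\{Z\mid B(v,Zv)=0\text{ for all }v\}.$$
A quadratic form can be written $Y(v)=B(v,Mv)$, with $M$ unique modulo $\Alt(V)$. We call $M+M^*$ its \emph{polar operator}. The pairing $\langle Y,Z\rangle=\tr(MZ)$ identifies quadratic forms with $\fg^*$, and the coadjoint action is $gY=Y\circ g^{-1}$.

Let $S(V)$ be the space of additive quadratic forms; it is the annihilator of $\Alt(V)$. Sending $Z$ to $v\mapsto B(v,Zv)$ identifies $\fg/\Alt(V)$ with $S(V)$. So $S(V)$ carries a non-degenerate pairing, which in a symplectic basis $(e_{\pm l})$ is the alternating form $(\delta,\delta')=\sum_l\delta(e_l)\delta'(e_{-l})$. If $\delta\in S(V)$ then $D\delta:v\mapsto D(\delta(v))$ is again in $S(V)$.

A quadratic form $Q$ with polar form $B$ is \emph{unramified} if it splits over an unramified extension. It is then the sum of hyperbolic planes and of one of $0$, $\Nm$, $t\Nm$, $\Nm\perp t\Nm$, where $\Nm$ is the norm form of the unramified quadratic extension. Its \emph{discriminant character} is the non-trivial unramified quadratic character in the two middle cases, and is trivial otherwise. The group $\Or(Q)\subset G$ has Lie algebra $\Alt(V)$. By a maximal parabolic subgroup of $\Or(Q)$ we mean the stabilizer of a non-zero totally singular subspace, and cuspidality refers to these subgroups. In particular the orthogonal group of a hyperbolic plane has no cuspidal representation.

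\subsection{Norms}
We view the building of $G$ as the set of self-dual additive norms $y$ on $V$ \cite{BT}. An endomorphism $Z$ has \emph{level} $\ge s$ at $y$ if $y(Zv)\ge y(v)+s$ for all $v$. A quadratic form has level $\ge s$ if, in a basis $(e_l)$ splitting $y$, the coefficient of $v_lv_{l'}$ has valuation $\ge s+y(e_l)+y(e_{l'})$; similarly for bilinear forms. We write $G_y$ for the stabilizer of $y$, and $G_{y,s}$ (resp.\ $G_{y,s+}$) for the group of $g\in G$ with $g-1$ of level $\ge s$ (resp.\ $>s$). For subgroups we take intersections. The building of $\Or(Q)$, for unramified $Q$, consists of the points where $Q$ has level $\ge0$.

\begin{Lemma}\label{hensel}
Let $y,y'$ be two points, and let all levels be understood at both of them. Let $s>0$ and let $Q$ be a form of level $\ge0$ with polar form $B$.
\begin{enumerate}
\item A quadratic form congruent to $Q$ modulo level $\ge s$ equals $Q\circ h$, for some $h\in\GL(V)$ with $h-1$ of level $\ge s$. The same holds for alternating forms congruent to $B$.
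\item If $Z\in\fg$ (resp.\ $Z\in\Alt(V)$) has level $\geq s$, some $g\in G$ (resp.\ $g\in\Or(Q)$) is congruent to $1+Z$ modulo level $\ge2s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Use a basis splitting both norms. Taking a triangular bilinear form, we write the difference of the two quadratic forms as $B(v,Mv)$ with $M$ of level $\ge s$. Since $Q((1+M)v)=Q(v)+B(v,Mv)+Q(Mv)$, the element $1+M$ solves the problem modulo level $2s$, and we iterate. For alternating forms the difference is $B(\cdot,(M+M^*)\cdot)$ and the argument is the same. For (2), the element $1+Z$ preserves $B$ (resp.\ $Q$) modulo level $2s$, and we correct it by (1).
\end{proof}

\subsection{Coefficient systems}\label{coef}
Let $H$ be a product of symplectic, unramified orthogonal and general linear groups, with extended building $\cB$. Fix $r\ge0$ and put $K_y=H_{y,r+}$. The category $\fR^{\le r}(H)$ of representations generated by their $K_y$-fixed vectors, $y\in\cB$, is the direct factor of $\fR(H)$ given by the condition of depth $\le r$ \cite{MP}.

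For $y$ in a given apartment, $K_y$ is the product, in any order, of a fixed group and of the root groups of the affine roots $\alpha$ with $\alpha(y)>r$. Hence
\begin{equation}\label{convK}
K_x\subset K_zK_y\qquad\text{for }x\in[y,z].
\end{equation}
Cut the apartments into cells, equivariantly, by a locally finite family of hyperplanes that includes the walls and the hyperplanes $\alpha=r$. Write $y'\succeq y$ if $y$ is in the closure of the cell of $y'$. Then $K_y\subset K_{y'}\subset H_y$.

\begin{Definition}
A \emph{coefficient system} consists of spaces $E_y$ depending only on the cell of $y$, transitive injections $E_{y'}\to E_y$ for $y'\succeq y$, and a compatible action $h:E_y\to E_{hy}$ of $H$, such that the image of $E_{y'}$ is $E_y^{K_{y'}}$.
\end{Definition}

The next lemma is a variant of results of Schneider--Stuhler \cite{SS}, Meyer--Solleveld \cite{MS}, Wang and Lanard \cite{La}. We include a proof.

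\begin{Lemma}\label{glue}
The functor $\rho\mapsto(\rho^{K_y})_y$ is an equivalence from $\fR^{\le r}(H)$ to the category of coefficient systems.
\end{Lemma}

\begin{proof}
Given $(E_y)$, let $\rho$ be its colimit. It suffices to show that $E_z\to\rho^{K_z}$ is bijective. Indeed, for $\rho_1\in\fR^{\le r}(H)$, the surjection $\varinjlim\rho_1^{K_y}\to\rho_1$ then has a kernel without $K_z$-fixed vectors for any $z$, hence is bijective.

Subdivide a segment $[y,z]$ by points $y=y_0,\dots,y_l=z$ so that each open piece $(y_k,y_{k+1})$ lies in a cell, and pick $x_k$ in that piece. Let
$$c_{z,y}:E_y\longrightarrow E_z$$
be the composite of the maps $E_{y_k}\to E_{x_k}\to E_{y_{k+1}}$, given by averaging and by inclusion. By \eqref{convK}, the image of $c_{z,y}(e)$ in $\rho$ is the $K_z$-average of the image of $e$. This gives surjectivity.

For injectivity we show that $c_{z,y}$ restricts to $c_{z,y'}$ when $y'\succeq y$; these maps then define a left inverse $\rho\to E_z$. We work in an apartment containing $z$ and the cell of $y'$. As cells are convex, it is enough to treat $y'$ in a small neighbourhood of each $y$. The point $x'_k$ of $[y',z]$ corresponding to $x_k$ then satisfies $x'_k\succeq x_k$. Put $x'_{-1}=y'$. All points of $[x'_{k-1},x'_k]$ are $\succeq y_k$, so by \eqref{convK} the map $c_{x'_k,x'_{k-1}}$ is averaging over $K_{x'_k}$ inside $E_{y_k}$. An affine root with $\alpha(x'_k)>r\ge\alpha(x_k)$ is equal to $r$ on $[y,z]$, hence exceeds $r$ on $[y',z)$. Thus $K_{x'_k}\subset K_{x_k}K_{x'_{k-1}}$, and the averages over $K_{x'_k}$ and $K_{x_k}$ agree on $E_{x'_{k-1}}$. Induction on $k$ concludes.
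\end{proof}

Our method is to attach a coefficient system for a subgroup $H$ to every representation of $G$.

\section{The compact subgroups and their representations}\label{groups}

\subsection{Definitions and notation}\label{data}
We fix:
\begin{itemize}
\item a decomposition $V=V_0\perp\dots\perp V_n$, with $n\ge1$ (some $V_i$ may be zero);
\item for $i\ge1$, an unramified form $Q_i$ on $V_i$ with polar form $B$, whose discriminant character we call $\eta_i$;
\item distinct elements $f_0=0,f_1,\dots,f_n$ of $t^{-1}k_F[t^{-2}]$.
\end{itemize}
We put $\chi_i=\chi_{f_i}$, $\nu_i=\prod_{l>i}\eta_l$ and
$$X=\sum_{i\ge1}f_iQ_i\in\fg^*.$$
The polar operator $T_X$ is the scalar $f_i$ on $V_i$, so the stabilizer of $X$ is $H=\Sp(V_0)\times\prod_{i\ge1}\Or(Q_i)$. Let $\fh$ be its Lie algebra and $\cB$ its building.

Put $f_{ij}=f_i+f_j$, $a_{ij}=-\val f_{ij}$ for $i\ne j$, and $a_{ii}=0$, $a_i=a_{i0}$. For $i\neq j$ the integer $a_{ij}$ is odd and positive, and the ultrametric inequality gives
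\begin{equation}\label{tri}
a_{ij}<a_{ik}+a_{kj}\qquad\text{if }k\ne i,j.
\end{equation}
Let $a=\min_{i\ne j}a_{ij}$. \emph{We fix $r$ with $0\le r<a/2$.} In an apartment of $\cB$ with splitting basis $(e_l)$, cells are cut out by the conditions $y(e_l)-y(e_{l'})\in\frac12\mathbb Z\cup(r+\mathbb Z)$. All objects attached below to a point depend only on its cell.

A \emph{connection} is an additive map $\nabla:V\to V$ that preserves each $V_i$ and satisfies
\begin{gather*}
\nabla(xv)=D(x)v+x\nabla v,\qquad DB(v,v')=B(\nabla v,v')+B(v,\nabla v'),\\
DQ_i(v)=B(v,\nabla v)\qquad(v\in V_i,\ i\ge1).
\end{gather*}
Connections form a torsor under $\fh$. We call $\nabla$ \emph{integral at $y$} if $y(\nabla v)\ge y(v)$ for all $v$. For $Z\in\End V$ we write $\nabla(Z)=\nabla Z+Z\nabla\in\End V$.

An apartment of $\cB$ comes from a decomposition of each $V_i$ into hyperbolic planes and planes $\Nm$, $t\Nm$. It gives a split form $Q_0$ on $V_0$, vanishing on the basis vectors; we put $Q=\sum_{i\ge0}Q_i$. It also gives a \emph{standard connection}, which kills the hyperbolic basis vectors, is $D$ on $\Nm$, and is $D+\zeta$ on $t\Nm$, for a constant $\zeta$ of trace $1$. This connection is integral at every point of the apartment and satisfies $DQ(v)=B(v,\nabla v)$ on $V$. Unless stated otherwise we work in an apartment, with these choices.

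\subsection{The groups $J_y$}
For $g\in G$, let $g^{ij}:V_j\to V_i$ be its blocks and let $\delta_g=Q\circ g+Q\in S(V)$. Then $\delta_{gh}=\delta_g\circ h+\delta_h$. For $y\in\cB$ we define
\begin{align*}
J_y&=\{g\in G\mid g^{ij}\text{ has level}\ge a_{ij}/2\text{ and }\delta_g|_{V_i}\text{ has level}\ge a_i/2\text{, for all }i,j\},\\
R_y&=J_y\cap G_{y,r+}.
\end{align*}
We identify $\fg/\fh$ with
$$\cW=\bigoplus_{j<i}\Hom(V_j,V_i)\ \oplus\ \bigoplus_{i\ge1}S(V_i).$$
Let $\cW_y$ be the lattice where the components have levels $\ge a_{ij}/2$ and $\ge a_i/2$ respectively, and define $\cW_{y+}$ by strict inequalities. Put $w(g)=((g^{ij})_{j<i},(\delta_g|_{V_i})_{i\ge1})\in\cW$.

\begin{Lemma}\label{Jy}
\begin{enumerate}
\item $J_y$ is a compact open subgroup, independent of $Q_0$, and $J_y=H_y(J_y\cap G_{y,a/2})$. In particular $J_y/R_y=H_y/K_y$.
\item For $g\in R_y$ and $i\ne j$, the blocks $g^{ij}$ and $(g^{-1})^{ij}=(g^{ji})^*$ agree modulo level $>a_{ij}/2$. The map $w$ induces a homomorphism $R_y\to\cW_y/\cW_{y+}$. For $z$ in the same apartment, it induces a surjection
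$$R_y\cap R_z\to(\cW_y\cap\cW_z)/(\cW_{y+}\cap\cW_{z+}).$$
\item $R_y$ has an Iwahori decomposition with respect to the parabolic subgroup of $G$ defined by any direction in the apartment. For $x\in[y,z]$ we have $R_x\subset R_zR_y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{tri}, the conditions on the blocks define a $*$-stable order $\mathfrak j$. The conditions on $\delta_g$ define a lattice $\mathfrak d\subset S(V)$, stable under composition with $\mathfrak j$ because $a_j/2+a_{ij}>a_i/2$ for $j\neq i$. So $J_y$ is a group. Another choice of $Q_0$ of level $\geq0$ changes $\delta_g|_{V_i}$ by a form of level $\ge a_i$. For $g\in J_y$ and $i\ge1$, the form
$$Q_i\circ g^{ii}+Q_i=\delta_g|_{V_i}+\sum_{j\ne i}Q_j\circ g^{ji}$$
has level $\ge a/2$. By Lemma \ref{hensel}, $g^{ii}$ is congruent to an element of $\Or(Q_i)$ modulo level $\ge a/2$. The same holds for $g^{00}$ and $\Sp(V_0)$. This proves (1).

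The same strict inequalities show that, on $R_y$, the maps $g\mapsto g^{ij}$ ($i\neq j$) and $g\mapsto\delta_g|_{V_i}$ are additive modulo levels $>a_{ij}/2$ and $>a_i/2$. A component $z_{ij}$ is reached by an element of $\Or(Q_i+Q_j)$ congruent to $1+z_{ij}+z_{ij}^*$ modulo level $\ge a_{ij}$. A component $\delta_i$ is reached by an element $g\in\Sp(V_i)$ with $Q_i\circ g=Q_i+\delta_i$. Lemma \ref{hensel} provides both, at $y$ and $z$ simultaneously. This proves (2).

The order $\mathfrak j$ and the lattice $\mathfrak d$ are sums of their weight components. So $g\in R_y$ factors as $\bar umu$, with factors in $\mathfrak j\cap G_{y,r+}$. Then $\delta_{\bar u}\circ m+\delta_m+\delta_{u^{-1}}=\delta_g\circ u^{-1}$ lies in $\mathfrak d$. The three terms have negative, zero and positive weights, so each lies in $\mathfrak d$. Finally, along $[y,z]$ the factor $R_x\cap U$ grows, $R_x\cap M$ is constant and $R_x\cap\bar U$ shrinks, where $MU$ is the parabolic subgroup given by this direction. This proves (3).
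\end{proof}

\subsection{The logarithmic derivative}
For a connection $\nabla$ and $g\in G$ we put
$$\ell(g)=g^{-1}\nabla(g)\in\fg,\qquad\Phi_\nabla(g)=\psi\langle X,\ell(g)\rangle.$$
Since $\ell(gh)=h^{-1}\ell(g)h+\ell(h)$, we have for $g,h\in G$ and $A\in\fg$:
\begin{equation}\label{cocycle}
\begin{aligned}
\Phi_\nabla(gh)&=\Phi_\nabla(g)\Phi_\nabla(h)\,\psi\langle hX+X,\ell(g)\rangle,\\
\Phi_{\nabla+A}(g)&=\Phi_\nabla(g)\,\psi\langle gX+X,A\rangle .
\end{aligned}
\end{equation}
So $\Phi_\nabla$ restricts to a character $\Phi$ of $H$, independent of $\nabla$. For $w=(z_{ij},\delta_i)$ and $w'=(z'_{ij},\delta'_i)$ in $\cW$, and $A=(A_i)\in\fh$, put
\begin{align*}
\beta_\nabla(w,w')&=\sum_{j<i}f_{ij}\tr\big(\nabla(z_{ij})\,z_{ij}'^{\,*}\big)+\sum_{i\geq1}f_i\,(D\delta_i,\delta'_i),\\
\gamma_A(w)&=\sum_{j<i}f_{ij}\big(\langle Q_i\circ z_{ij},A_j\rangle+\langle Q_j\circ z_{ij}^*,A_i\rangle\big).
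\end{align*}
The last pairing depends only on the polar form $B$ of $Q_j$, because $A_i\in\Alt(V_i)$. In particular $Q_0$ plays no role.

\begin{Lemma}\label{congr}
Let $g,h\in R_y$, let $\nabla$ be standard, and let $A\in\fh$ have level $\ge0$. Then, modulo $\pF$,
$$\langle hX+X,\ell(g)\rangle\equiv\beta_\nabla(w(g),w(h)),\qquad\langle hX+X,A\rangle\equiv\gamma_A(w(h)).$$
\end{Lemma}

\begin{proof}
Let $Y=hX+X$, with polar operator $T=hT_Xh^{-1}+T_X$. For $Z\in\fg$ we have $\langle Y,Z\rangle=\sum_i\langle Y|_{V_i},Z^{ii}\rangle+\sum_{j<i}\tr(T^{ij}(Z^{ij})^*)$. Direct computation gives
$$T^{ij}=\sum_{k\ne i}f_{ik}h^{ik}(h^{-1})^{kj},\qquad
Y|_{V_i}=f_i\,\delta_{h^{-1}}|_{V_i}+\sum_{j\ne i}f_{ij}\,Q_j\circ(h^{-1})^{ji}.$$
Let $i\ne j$. By \eqref{tri}, $T^{ij}\equiv f_{ij}h^{ij}$ modulo level $>-a_{ij}/2$, and $\ell(g)^{ij}\equiv\nabla(g^{ij})$ modulo level $>a_{ij}/2$. This accounts for the first sum in $\beta_\nabla$.

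The sum over $j$ in $Y|_{V_i}$ has level $\ge0$ and $\ell(g)^{ii}$ has level $>0$, so they pair into $\pF$. Moreover
$$B(v,\ell(g)v)=B(gv,\nabla gv)+B(v,\nabla v)=D\delta_g(v),$$
so the remaining term contributes $f_i(D\delta_g|_{V_i},\delta_{h^{-1}}|_{V_i})$. By Lemma \ref{Jy}(2) this gives the second sum in $\beta_\nabla$.

In $\langle Y,A\rangle$ the term $f_i\delta_{h^{-1}}$ contributes nothing, since either $f_i=0$ or $A_i\in\Alt(V_i)$. The other terms give $\gamma_A(w(h))$, again by Lemma \ref{Jy}(2).
\end{proof}

Let $\cH$ be the set of pairs $(w,\varphi)$, where $w\in\cW$ and $\varphi$ is a function on connections, with values in $\{\pm1\}$, such that $\varphi(\nabla+A)=\varphi(\nabla)\psi(\gamma_A(w))$. The polar form of $\gamma_A$ is
$$\sum f_{ij}\tr\big((A_iz_{ij}+z_{ij}A_j)z_{ij}'^{\,*}\big)=\beta_{\nabla+A}(w,w')+\beta_\nabla(w,w').$$
So we may define a group law on $\cH$ by
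$$(w,\varphi)(w',\varphi')=\big(w+w',\ \nabla\mapsto\varphi(\nabla)\varphi'(\nabla)\psi(\beta_\nabla(w,w'))\big),$$
and $H$ acts on $\cH$ by transport of structure. By \eqref{parts} the commutator pairing is
$$\psi\Big(\sum f_{ij}\tr(z_{ij}z_{ij}'^{\,*})+\sum f_i(\delta_i,\delta_i')\Big).$$
Thus $\cH$ is a Heisenberg group with centre $\{\pm1\}$, and $\cW_{y+}$ is the orthogonal of $\cW_y$.

Let $\cH_y$ be the inverse image of $\cW_y$. Let $L_y$ be the subgroup of pairs with $w\in\cW_{y+}$ and $\varphi(\nabla)=1$ for $\nabla$ integral at $y$. By \eqref{cocycle} and Lemma \ref{congr} there is a homomorphism
\begin{equation}\label{iota}
\iota_y:R_y\to\cH_y/L_y,\qquad g\mapsto(w(g),\varphi),
\end{equation}
where $\varphi(\nabla)=\Phi_\nabla(g)$ for \emph{every} $\nabla$ integral at $y$. It involves no choice, so the family $(\iota_y)$ is $H$-equivariant.

\subsection{The Weil representation}\label{weil}
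Let $\omega$ be the irreducible representation of $\cH$ with non-trivial central character. Then $\omega^{L_y}$ is an irreducible representation of $\cH_y/L_y$, of dimension $[\cW_y:\cW_{y+}]^{1/2}$, and it compactly induces to $\omega$.

Call \emph{Lagrangian} a closed subgroup $\Lambda\subset\cH$ mapping isomorphically onto an $F^2$-subspace of $\cW$ equal to its orthogonal. Then $\omega$ is compactly induced from $\Lambda\times\{\pm1\}$, and evaluation at $1$, written $\ev_\Lambda$, spans the $\Lambda$-invariant linear forms. An automorphism $h$ of $\cH$ preserving $\Lambda$ acts on this model by transport of functions. Let $\omega_\Lambda(h)$ be the positive multiple of that operator which is unitary. It multiplies $\ev_\Lambda$ by the square root of the modulus of $h$ on $\Lambda$. If $h$ preserves a second Lagrangian $\Lambda'$ and $-1\notin\Lambda\Lambda'$, then
\begin{equation}\label{two}
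\omega_\Lambda(h)=\omega_{\Lambda'}(h),
\end{equation}
because in the first model $\ev_{\Lambda'}$ is a multiple of integration over $\Lambda'/(\Lambda\cap\Lambda')$.

We need notation for parabolic subgroups. Let $V_i=W\oplus V_i'\oplus W^*$, where $W,W^*$ are in duality, orthogonal to $V'_i$, and totally isotropic (totally singular if $i\ge1$). Let $P=MU$ be the stabilizer of $W$ in $G$, and $P_H=M_HU_H$ its stabilizer in $H$. Then $M=\GL(W)\times G'$ and $M_H=\GL(W)\times H'$, where primes refer to the datum with $V'_i$ in place of $V_i$. For $m\in\GL(W)$ we have
\begin{equation}\label{PhiGL}
\Phi(m)=\psi(f_i\tr_W\ell(m))=\chi_i(\det m).
\end{equation}
The centre of $\GL(W)$ decomposes $\cW$ as $\cW^-\oplus\cW'\oplus\cW^+$. For reasons of weight, the condition that $\varphi(\nabla)=1$ whenever $\nabla$ preserves $W,V_i',W^*$ lifts $\cW^\pm$ to $M_H$-stable subgroups $\Lambda^\pm$. We can then write $\omega=\omega'\otimes C_c^\infty(\cW^-)$, where $\Lambda^-$ acts by translations and $\Lambda^+$ by multiplications. Let $\ev:\omega\to\omega'$ be evaluation at $0$.

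\begin{Proposition}\label{weilprop}
The representations $\omega$ extend to $H\ltimes\cH$, for all data, in such a way that:
\begin{enumerate}
\item $H_{y,0+}$ acts trivially on $\omega^{L_y}$, for every $y\in\cB$;
\item for $(m,h')\in M_H$ we have
$$\ev\circ\,\omega(m,h')=\nu_i(\det m)\,|\det(m|\cW^+)|^{1/2}\,\omega'(h')\circ\ev.$$
\end{enumerate}
\end{Proposition}

\begin{proof}
The group $\cH$ is the central product of the inverse images of the summands of $\cW$, and we treat these separately.

On the summand $S(V_i)$ the function $\varphi$ is constant, and $\Lambda_D=\{(\delta,1)\mid D\delta=0\}$ is a Lagrangian stable under $\Or(Q_i)$. We let $\Or(Q_i)$ act by $\omega_{\Lambda_D}$.

On the summand $\Hom(V_j,V_i)$, $j<i$, the formulas for $\beta$ and $\gamma$ make sense when the connection on $V_j$ is only required to preserve $B$. So the larger group $\Or(Q_i)\times\Sp(V_j)$ acts. For a maximal isotropic subspace $I\subset V_j$, put
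$$\Lambda_I=\{(z,\varphi)\mid z(I)=0,\ \varphi(\nabla)=1\text{ if }\nabla I\subset I\}.$$
This is a Lagrangian, since $\beta_\nabla$ and $\gamma_A$ vanish on such $z$ when $\nabla$ and $A$ preserve $I$. We let $\Or(Q_i)$ act by $\omega_{\Lambda_I}$.

This model is defined over $\mathbb R$, so each element of $\Sp(V_j)$ is implemented by a real orthogonal operator, unique up to sign. The resulting double cover of $\Sp(V_j)$ splits by Moore's theorem \cite{Moore}, because $F$ has an odd number of roots of unity. As $\Sp(V_j)$ is perfect, the splitting is unique and commutes with $\Or(Q_i)$. This defines $\omega$. It follows that $\omega$ does not depend on $I$, and that orthogonal sums in $V_i$ or in $V_j$ give tensor products.

We claim that
\begin{equation}\label{siegel}
\omega(h)=\eta_i(\det h|_I)\,\omega_{\Lambda_I}(h)\qquad\text{for }h\in\Sp(V_j)\text{ preserving }I.
\end{equation}
The ratio $\omega(h)/\omega_{\Lambda_I}(h)$ is a character of $\det h|_I$, so we may assume $\dim V_i=\dim V_j=2$. Take a symplectic basis $e,e^*$ of $V_j$ killed by $\nabla$, with $I=Fe$. Our model consists of functions of $v=z(e)\in V_i$. The element exchanging $e$ and $e^*$ acts by a multiple of the Fourier transform with kernel $\psi(f_{ij}B(v,v'))$. The element $e^*\mapsto e^*+xe$ of the unipotent radical acts, up to a scalar, as multiplication by
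$$\psi\big(f_{ij}\,D(x)\,Q_i(v)\big)\ \psi\big(f_{ij}\,xB(\nabla v,v)\big)=\psi\big(f_{ij}D(xQ_i(v))\big)=\psi(f_{ij}xQ_i(v)).$$
Here the first factor comes from $\gamma$ and the second from $\beta$. These are the formulas of the Weil representation of $\SL(2,F)$ attached to $Q_i$, in which the torus acts through $\eta_i$ times the normalized dilation \cite[Proposition 1.3]{JL}. Uniqueness of the splitting gives \eqref{siegel}.

For (1), the groups $\Or(Q_i)_{y,0+}$ and $\Sp(V_j)_{y,0+}$ act trivially on the relevant factor of $\cH_y/L_y$, hence by scalars on the $L_y$-fixed vectors. Choose complementary $I,I'$ splitting $y$ on $V_j$. Then $\Sp(V_j)_{y,0+}$ is generated by elements preserving $I$ or $I'$. For $\Lambda=\Lambda_I,\Lambda_{I'}$ or $\Lambda_D$ we have $-1\notin\Lambda L_y$, so $\ev_\Lambda$ is non-zero on the $L_y$-fixed vectors. As $\eta_i$ is unramified, the scalars are $1$.

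For (2), we split off $W\oplus W^*$ in each summand involving $V_i$. In $\Hom(V_i,V_l)$, $l>i$, the group $\Lambda^+$ is of the form $\Lambda_I$. So $\Or(Q_l)$ fixes $\ev_{\Lambda^+}$, and \eqref{siegel} gives the sign $\eta_l(\det m)$. In $\Hom(V_j,V_i)$, $j<i$, and in $S(V_i)$, the element $m$ acts by $\omega_{\Lambda^+}(m)$ because of \eqref{two}, and the perfect group $\Sp(V_j)$ fixes $\ev_{\Lambda^+}$.
\end{proof}

\begin{Definition}
The representation $\kappa_y$ of $J_y$ on $\omega^{L_y}$ is given by
$$\kappa_y(hg)=\Phi(h)\,\omega(h)\,\omega(\iota_y(g))\qquad(h\in H_y,\ g\in R_y).$$
\end{Definition}

This is well defined by Proposition \ref{weilprop}(1), since $\iota_y(h)=\Phi(h)$ for $h\in K_y=H_y\cap R_y$. It is a representation because $\iota_y$ is equivariant. It is irreducible on $R_y$ by Lemma \ref{Jy}(2). The group $R_y^+=\{g\in R_y\mid w(g)\in\cW_{y+}\}$ acts through the character $\theta_y=\Phi_\nabla$, which is therefore normalized by $R_y$.

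\section{Intertwining}\label{inter}

\subsection{Conjugating the forms}
In this subsection $X'$ is the form attached to a second datum $(V'_i,Q'_i)$ on $V$, with the same $f_i$, and $y'$ is a point of the building of its stabilizer. Primes refer to $(X',y')$ and we omit the points from the notation.

\begin{Lemma}\label{conj}
If $\theta=\theta'$ on $R^+\cap R'^+$, there are $g\in R$ and $g'\in R'$ with $gX=g'X'$.
\end{Lemma}

\begin{proof}
We prove a variant at the same time. In it, $V_0$ and $V_0'$ carry given unramified forms $Q_0,Q'_0$ of level $\geq0$, we have $Q=Q'$, and all groups are intersected with $\Gamma=\Or(Q)$. In the original statement we put $\Gamma=G$. We argue by induction on $n$, the case $n=0$ being empty. We may at any time replace $X$ by a conjugate under $R\cap\Gamma$, as this changes none of $R$, $R^+$, $\theta$; likewise for $X'$.

Let $b=\max a_{ij}$. Then $\Gamma_{y,b/2}\subset R$ and $\Gamma_{y,b/2+}\subset R^+$.

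\smallskip
\emph{Step 1.} Let $Z$ in the Lie algebra of $\Gamma$ have level $>b/2$ at $y$ and $y'$. Take $g\in\Gamma$ congruent to $1+Z$ modulo level $>b$ at both points (Lemma \ref{hensel}). Since $D\langle Q_i,Z^{ii}\rangle=\langle Q_i,\nabla(Z^{ii})\rangle$, formula \eqref{parts} gives
$$\theta(g)=\psi\langle X,\nabla(Z)\rangle=\psi\langle X,Z\rangle,$$
and similarly for $\theta'$. By duality of lattices, there are forms $Y\equiv X$ modulo level $\ge-b/2$ at $y$, and $Y'\equiv X'$ modulo level $\ge-b/2$ at $y'$, such that $Y+Y'$ annihilates the Lie algebra of $\Gamma$. So $Y$ and $Y'$ have the same polar operator $T$, and $Y=Y'$ if $\Gamma=G$.

\smallskip
\emph{Step 2.} Partition the indices into \emph{coarse} classes $C$ by the relation $a_{ij}<b$, and into \emph{fine} classes $c$ by the relation $a_{ij}<b/2$. Write $V_C,Q_C,V_c$ for the corresponding sums, and pick $f_c$ among the $f_i$, $i\in c$.

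Suppose that all blocks $T^{ij}$ between distinct fine classes have level $\ge s$, where $s\ge-b/2$. For one such block put $z=T^{ij}/f_{ij}$. As $b$ is odd, $a_{ij}\ge(b+1)/2$, so $z$ has level $\ge s+a_{ij}\ge\frac12$. Take $g\in\Or(Q_i+Q_j)$ congruent to $1+z+z^*$ modulo level $\geq2(s+a_{ij})$. Then
$$gX+X=f_{ij}(gQ_i+Q_i)$$
is congruent to the form $B(v_i,T^{ij}v_j)$ modulo level $\ge 2s+a_{ij}\ge s+\frac12$. Also $g$ fixes $Y+X$ modulo level $\ge s+\frac12$. So, modulo that level, replacing $Y$ by $gY$ removes the block $T^{ij}$ and changes nothing else.

Iterating, we get a convergent product $g\in\Or(Q)_{y,0+}$ such that $gY$ is the orthogonal sum of its restrictions to the $V_c$, and is still congruent to $X$ modulo level $\geq-b/2$. The factors joining two coarse classes have level $\ge b/2$. Hence $g=g_2g_1$ with $g_1\in\Or(Q)_{y,b/2}$ and $g_2\in\prod_C\Or(Q_C)$.

Put $\tilde V_c=g^{-1}V_c$ and replace $X$ by $g_1^{-1}X$. The $\tilde V_c$ split $y$ and are mutually orthogonal for $Y$ and for $Q$. Moreover
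\begin{equation}\label{split}
V_C=\bigoplus_{c\subset C}\tilde V_c,\qquad Y\equiv f_cQ\text{ on }\tilde V_c\text{ modulo level}\ge-b/2 .
\end{equation}
So $\tilde V_c$ is the sum of the generalized eigenspaces of $T$ for the eigenvalues $x$ with $\val(x+f_c)\ge-b/2$. It depends only on $T$. Doing the same for $X'$, we obtain $V_C=V'_C$ for all $C$.

\smallskip
\emph{Step 3.} If $\Gamma=\Or(Q)$ we now have $Q_C=Q'_C$. Suppose $\Gamma=G$ and $0\notin C$, so that $\val f_c=-b$ for $c\subset C$. By \eqref{split}, the form $\sum_{c\subset C}f_c^{-1}Y|_{\tilde V_c}$ is congruent modulo level $\geq b/2$ to $Q_C$ at $y$, and to $Q'_C$ at $y'$. Thus $Q_C+Q'_C=\delta+\delta'$, with $\delta$ and $\delta'$ of level $\ge b/2$ at $y$ and $y'$ respectively. The left side is additive. Discarding cross terms in a basis splitting both norms, we may assume that $\delta$ and $\delta'$ are additive. By Lemma \ref{hensel}, the form $Q_C+\delta=Q'_C+\delta'$ is conjugate to $Q_C$ under $\Sp(V_C)_{y,b/2}$, and to $Q'_C$ under $\Sp(V_C)_{y',b/2}$. So we may assume $Q_C=Q'_C$.

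It remains to apply the induction hypothesis on each $V_C$. We use the original statement if $\Gamma=G$ and $0\in C$, and the variant otherwise. For the variant we first add $f_iQ_C$, for one $i\in C$, to both forms on $V_C$, so that one coefficient vanishes. By \eqref{cocycle} this multiplies $\theta$ and $\theta'$ by one and the same character of $\Or(Q_C)$.
\end{proof}

\subsection{Conclusion}
\begin{Proposition}\label{intertw}
Let $y,z\in\cB$ and $g\in G$. The space $\Hom_{R_z\cap gR_yg^{-1}}(\kappa_z,{}^g\kappa_y)$ has dimension at most $1$, and is zero unless $g\in R_zHR_y$.
\end{Proposition}

\begin{proof}
The second assertion is Lemma \ref{conj} for $(X,z)$ and $(gX,gy)$. For the first we may then take $g\in H$, and by equivariance $g=1$. Choose an apartment containing $y$ and $z$. An element $g_1\in R_y\cap R_z$ acts on both spaces through the same element of $\cH$, given by $w(g_1)$ and $\Phi_\nabla(g_1)$. By Lemma \ref{Jy}(2), these elements generate $\cH_y\cap\cH_z$ together with $L_y\cap L_z$ and $\pm1$. Our space is thus $\Hom_{\cH_y\cap\cH_z}(\omega^{L_z},\omega^{L_y})$, which embeds in $\End_\cH(\omega)=\mathbb C$ by Mackey's formula.
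\end{proof}

\section{The equivalence of categories}\label{equiv}

\subsection{The functors}
For a representation $\pi$ of $G$, put
$$E_y(\pi)=\Hom_{R_y}(\kappa_y,\pi).$$
An element $h\in H$ maps $E_y(\pi)$ to $E_{hy}(\pi)$ by $\phi\mapsto\Phi(h)\,\pi(h)\,\phi\,\omega(h)^{-1}$.

Let $y'\succeq y$. Then $J_{y'}\subset J_y$, $L_y\subset L_{y'}$ and $G_{y',a/2}\subset G_{y,r+}$. So $R_{y'}=K_{y'}(R_{y'}\cap R_y)$, and the definitions show that $\kappa_{y'}$ is an $R_{y'}$-subrepresentation of $\kappa_y$. By Lemma \ref{Jy}(2), $R_{y'}\cap R_y$ is the inverse image of $\cW_{y'}$ under $w:R_y\to\cW_y/\cW_{y+}$. Therefore
$$[K_{y'}R_y:R_{y'}]=[\cW_y:\cW_{y'}]=\dim\kappa_y/\dim\kappa_{y'}.$$
As $\kappa_y$ is irreducible on $K_{y'}R_y$, it is induced there from the restriction of $\kappa_{y'}$ to $R_{y'}$. So restriction is a bijection $E_y(\pi)^{K_{y'}}\to E_{y'}(\pi)$.

The inverses of these bijections are transitive and equivariant. They make $(E_y(\pi))$ a coefficient system. Lemma \ref{glue} now gives an exact functor, commuting with direct sums,
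$$\bK:\fR(G)\to\fR^{\le r}(H),\qquad\bK(\pi)^{K_y}=\Hom_{R_y}(\kappa_y,\pi).$$

\begin{Proposition}\label{adjoint}
The functor $\bK$ has a left adjoint $\bL$, and the unit $\mathrm{id}\to\bK\bL$ is an isomorphism. For a representation $\rho$ of $H_y/K_y=J_y/R_y$ we have
$$\bL\big(\cInd_{H_y}^H\rho\big)=\cInd_{J_y}^G(\kappa_y\otimes\rho).$$
\end{Proposition}

\begin{proof}
For $\rho_1=\mathbb C[H/K_y]$, the functor $\Hom_H(\rho_1,\bK(\cdot))$ is represented by $\cP_y=\cInd_{R_y}^G\kappa_y$. Every object of $\fR^{\le r}(H)$ is a cokernel of a map between sums of such $\rho_1$, so $\bL$ exists. The displayed formula is Frobenius reciprocity. It remains to prove that the unit $u:\mathbb C[H/K_y]\to\bK(\cP_y)$ is bijective.

The space $E_z(\cP_y)$ is the direct sum, over the double cosets $R_zgR_y$, of the spaces in Proposition \ref{intertw}. The map $u$ sends the characteristic function of $K_zhK_y$ to a multiple of $c_{z,hy}(h\cdot\mathrm{id})$, with $c$ as in the proof of Lemma \ref{glue}. Each step of $c$, arriving at a point $x$, replaces a map by one whose image lies in the span of the $R_x$-translates of the previous image. By Lemma \ref{Jy}(3), $c_{z,hy}(h\cdot\mathrm{id})$ is thus supported on $R_zhR_y$.

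If $\ker u\ne0$, then after translating and averaging it contains a $K_y$-fixed vector with non-zero coefficient at the trivial coset. Since $H\cap R_y=K_y$, the image of that vector has a non-zero component on the double coset $R_y$, a contradiction. So $u$ is injective. Its image then meets the summand of each double coset $R_zhR_y$, and Proposition \ref{intertw} shows that $u$ is surjective on $K_z$-fixed vectors, for all $z$.
\end{proof}

\subsection{Jacquet modules}
We return to the notation of \S\ref{weil} for $W\subset V_i$, and write $\mathbf r_P$ for the normalized Jacquet functor. Characters of $F^\times$ are viewed as characters of $\GL(W)$ through the determinant. For a representation $\tau$ of $M=\GL(W)\times G'$, let $\bK_M(\tau)$ be the component of depth $\le r$ of the representation $\bK'(\tau)\otimes\chi_i\nu_i$ of $M_H$.

\begin{Proposition}\label{jacquet}
There is an isomorphism of functors $\mathbf r_{P_H}\circ\bK\simeq\bK_M\circ\mathbf r_P$.
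\end{Proposition}

\begin{proof}
Let $y$ lie in the building of $M_H$. The space of $\kappa_y$ is $\kappa^M_y\otimes\Sigma_y$, where $\kappa_y^M=\omega'^{L'_y}$ and $\Sigma_y$ is the space of functions on $\cW^-_y/\cW^-_{y+}$. By \eqref{PhiGL}, the group $R_y\cap M=\GL(W)_{y,r+}\times R'_y$ acts on $\kappa^M_y$ by $\chi_i\otimes\kappa'_y$. The function $\Phi_\nabla$ is trivial on $U$ and $\bar U$, because $X$ has weight zero. So $R_y\cap\bar U$ acts on $\Sigma_y$ by translations, and $R_y\cap U$ by multiplication by all characters. Averaging over $R_y\cap U$ therefore sends $\xi\in\Sigma_y$ to $\xi(0)\xi_y$, where $\xi_y$ is the characteristic function of $\cW^-_{y+}$.

Let $\pi_U$ be the space of coinvariants. Define
$$p_y:E_y(\pi)\to E^M_y=\Hom_{R_y\cap M}(\kappa^M_y,\pi_U)$$
by letting $p_y(\phi)(v)$ be the image of $\phi(v\otimes\xi_y)$. Then the composite of $\phi$ with $\pi\to\pi_U$ is $p_y(\phi)\circ\ev$. Hence the $p_y$ are compatible with the injections of the coefficient systems.

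Let $z$ run along the ray from $y$, in the central direction of $M$, on which $R_z\cap U$ grows. The space $E^M_z=E^M_y$ does not change. We claim that
\begin{equation}\label{average}
c_{z,y}(\phi)(v\otimes\xi_z)\text{ is the average of }\phi(v\otimes\xi_y)\text{ over }R_z\cap U .
\end{equation}
It is enough to treat two cases. If $y\succeq z$, then $c_{z,y}(\phi)$ extends $\phi$, and $\xi_z$ is the average of $\xi_y$. If $z\succeq y$, then $\xi_z=\xi_y$ and $K_z=(K_z\cap U)K_y$. So the left side is the average of $\phi(v\otimes\xi_y)$ over $K_z\cap U$, and it is fixed by $R_z\cap U$. This proves the claim.

So the $p_z$ define a map $\varinjlim_zE_z(\pi)\to E^M_y$. It is injective by \eqref{average}, since the groups $R_z\cap U$ exhaust $U$ and $\kappa_z$ is irreducible. To see that it is surjective, lift a given element of $E^M_y$ to an $(R_y\cap M)$-map $\phi_0:\kappa_y^M\to\pi$. For $z$ far enough, its image is fixed by $R_z\cap\bar U$. The map $v\otimes\xi\mapsto(\int\xi)\,\phi_0(v)$ is then equivariant under $R_z\cap M\bar U$. Its average over $R_z\cap U$ lies in $E_z(\pi)$ and is sent by $p_z$ to a non-zero multiple of the given element.

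The same argument, with the trivial representation of $K_z$ in place of $\kappa_z$, identifies $\varinjlim_z\bK(\pi)^{K_z}$ with $(\bK(\pi)_{U_H})^{K_y\cap M}$. We obtain bijections
$$(\bK(\pi)_{U_H})^{K_y\cap M}\simeq E^M_y,$$
compatible with the injections. By \eqref{PhiGL} and Proposition \ref{weilprop}(2), they carry the action of $(m,h')\in M_H$ to
$$\phi\mapsto\chi_i\nu_i(\det m)\,|\det(m|\cW^+)|^{-1/2}\ \Phi'(h')\,\pi_U(m,h')\,\phi\,\omega'(h')^{-1}.$$
As $\cW=\fg/\fh$, the factor $|\det(m|\cW^+)|$ is the quotient of the modulus characters of $P$ and $P_H$. It disappears on normalizing. We conclude by Lemma \ref{glue} for $M_H$.
\end{proof}

\subsection{The answer}
Let $\fR^X(G)$ be the category of representations of $G$ none of whose irreducible subquotients is killed by $\bK$.

\begin{Theorem}\label{main}
Let $F$ have characteristic two, take data as in \S\ref{data}, and let $0\le r<a/2$.
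\begin{enumerate}
\item $\fR^X(G)$ is a product of Bernstein blocks, and $\bL:\fR^{\le r}(H)\to\fR^X(G)$ is an equivalence with quasi-inverse $\bK$.
\item $\bL$ and $\bK$ match the cuspidal representations in these two categories. In particular $\cInd_{J_y}^G(\kappa_y\otimes\rho)$ is cuspidal whenever $\rho$ is trivial on $K_y$ and $\cInd_{H_y}^H\rho$ is cuspidal.
\item For $W\subset V_i$ as above, $\sigma\in\fR^{\le r}(\GL(W))$ and $\rho'\in\fR^{\le r}(H')$, we have
$$\bL\big(\Ind_{P_H}^H\sigma\otimes\rho'\big)\simeq\Ind_P^G\big(\sigma\chi_i\nu_i\otimes\bL'\rho'\big).$$
\end{enumerate}
\end{Theorem}

\begin{proof}
A cuspidal $\rho\in\fR^{\le r}(H)$ has compactly supported coefficients, so it is projective. As $\bK$ is exact, $\bL\rho$ is projective, and its endomorphism algebra is $\mathbb C$ by Proposition \ref{adjoint}. It therefore lies in one Bernstein block. The centre of a block acts faithfully on its non-zero projective objects, so this block has centre $\mathbb C$. It is thus cuspidal and semisimple, and $\bL\rho$ is irreducible and cuspidal.

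Call a cuspidal support \emph{relevant} if it has the form
$$\sigma_1\chi_{i_1}\otimes\dots\otimes\sigma_l\chi_{i_l}\otimes\bL''\rho'',$$
where $\sigma_1\otimes\dots\otimes\sigma_l\otimes\rho''$ is a cuspidal representation of depth $\le r$ of a Levi subgroup $\prod\GL(W_k)\times H''$ of $H$, with $W_k\subset V_{i_k}$. This property is stable under permuting the factors, taking their contragredients and twisting them by unramified characters. So it depends only on the inertial class.

We claim that an irreducible $\pi$ has $\bK\pi\ne0$ if and only if its cuspidal support is relevant. We use induction on $\dim V$. Suppose $\bK\pi\ne0$. If all $\mathbf r_{P_H}\bK\pi$ vanish, then $\bK\pi$ contains a cuspidal $\rho$, and $\pi\simeq\bL\rho$ by adjunction. Otherwise, by Proposition \ref{jacquet}, some $\mathbf r_P\pi$ has an irreducible subquotient $\sigma\chi_i\otimes\pi'$ with $\sigma$ of depth $\le r$ and $\bK'\pi'\ne0$, and the induction hypothesis applies to $\pi'$. Conversely, suppose the support is relevant. Then either $\pi=\bL\rho$ with $\rho$ cuspidal, or some $\mathbf r_P\pi$ has a subquotient $\sigma\chi_i\otimes\pi'$ with $\sigma$ of depth $\leq r$ and $\pi'$ of relevant support. In both cases $\bK\pi\ne0$, by Propositions \ref{adjoint} and \ref{jacquet}.

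So $\fR^X(G)$ is a product of blocks, and $\bK$ kills all the other blocks. By adjunction $\bL$ takes values in $\fR^X(G)$. For $\pi\in\fR^X(G)$, the kernel and cokernel of $\bL\bK\pi\to\pi$ are killed by $\bK$, hence are zero. This proves (1). Assertion (2) follows from the first paragraph and Proposition \ref{jacquet}.

The right side of (3) lies in $\fR^X(G)$ by the claim. For $\pi\in\fR^X(G)$ we have
$$\Hom_M(\mathbf r_P\pi,\ \sigma\chi_i\nu_i\otimes\bL'\rho')=\Hom_{M_H}(\bK_M\mathbf r_P\pi,\ \sigma\otimes\rho')=\Hom_{M_H}(\mathbf r_{P_H}\bK\pi,\ \sigma\otimes\rho').$$
Frobenius reciprocity and (1) now give (3).
\end{proof}

\section{Jordan sets and Langlands parameters}\label{params}

\subsection{The characteristic zero case}\label{zero}
We use two results from the literature. Let $\tilde F$ be a $2$-adic field, and write $\deg\sigma=d$ for a representation $\sigma$ of $\GL(d)$.

\smallskip
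(A) \cite{Arthur,Mo,Mo2} (see also the introduction of \cite{BHS}). Let $\tilde\pi$ be a cuspidal representation of $\Sp(2N,\tilde F)$. For $(\sigma,s)\in\Jord(\tilde\pi)$, the number $2s$ is an integer, which is even exactly when the parameter $\phi_\sigma$ of $\sigma$ is orthogonal. The parameter of $\tilde\pi$ is
$$\bigoplus_{(\sigma,s)\in\Jord(\tilde\pi)}\phi_\sigma\otimes(\St_{2s-1}\oplus\St_{2s-3}\oplus\cdots),$$
where $\St_l$ is the $l$-dimensional irreducible representation of $\SL(2,\mathbb C)$. It has trivial determinant, and $\sum\lfloor s^2\rfloor\deg\sigma=2N+1$. The number of cuspidal representations with this parameter is $2^{o-1}$, where $o$ counts the pairs with $s$ an integer.

\smallskip
(B) \cite{Ka}, \cite[\S\S3--4]{Ga}. Suppose that $\tilde F$ has residue field $k_F$ and that its absolute ramification index is large enough, in terms of a given bound on depths. For a split group, the representations of bounded depth over $F$ and over $\tilde F$ then correspond through an isomorphism of Hecke algebras. We write $\pi\mapsto\tilde\pi$. This transfer preserves irreducibility and cuspidality, and commutes with parabolic induction and with twisting by characters.

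\smallskip
Transferring a finite subset of $\Jord(\pi)$, we deduce that every cuspidal representation $\pi$ of $\Sp(2N,F)$ satisfies
\begin{equation}\label{ineq}
\sum_{(\sigma,s)\in\Jord(\pi)}\lfloor s^2\rfloor\deg\sigma\le2N+1 .
\end{equation}

\subsection{The Jordan set}
Let $\pi_0$ and $\pi_i$ ($i\geq1$) be cuspidal representations of $\Sp(V_0)$ and $\Or(Q_i)$, of depth $\le r$. For $i\ge1$ the Jordan set is defined by induction to full orthogonal groups. Let $\Jord_r(\pi_i)$ be the set of $(\sigma,s)\in\Jord(\pi_i)$ with $\sigma$ of depth $\le r$. We call $\pi_i$ \emph{full} if the sum of $\lfloor s^2\rfloor\deg\sigma$ over $\Jord_r(\pi_i)$ is $\dim V_i$ (for $i\ge1$) or $\dim V_0+1$ (for $i=0$).

\begin{Theorem}\label{jordan}
Let $\pi=\bL(\pi_0\otimes\dots\otimes\pi_n)$, a cuspidal representation of $\Sp(2N,F)$.
\begin{enumerate}
\item Let $\sigma$ be a cuspidal representation of $\GL(d,F)$ of depth $\le r$, and let $s\in\mathbb C$. Then $\sigma\chi_i\nu_i|\det|^s\otimes\pi$ induces reducibly if and only if $\sigma|\det|^s\otimes\pi_i$ does.
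\item If all the $\pi_i$ are full, then
$$\Jord(\pi)=\bigsqcup_{i=0}^n\{(\sigma\chi_i\nu_i,s)\mid(\sigma,s)\in\Jord_r(\pi_i)\}.$$
Over a sufficiently ramified $\tilde F$, the parameter of $\tilde\pi$ is then
$$\bigoplus_{i=0}^n\ \bigoplus_{(\sigma,s)\in\Jord_r(\pi_i)}\tilde\chi_i\tilde\nu_i\,\phi_{\tilde\sigma}\otimes(\St_{2s-1}\oplus\St_{2s-3}\oplus\cdots).$$
\end{enumerate}
\end{Theorem}

\begin{proof}
Add $d$ hyperbolic planes to $V_i$; this does not change $\nu_i$. Then (1) follows from parts (1) and (3) of Theorem \ref{main}. The union in (2) is disjoint, since $\chi_i\chi_j$ has depth $a_{ij}>r$. It is contained in $\Jord(\pi)$ and already contributes $2N+1$ to \eqref{ineq}, so it is all of $\Jord(\pi)$. The same count applies to $\tilde\pi$, and (A) gives the parameter.
\end{proof}

\subsection{Data of depth zero}
Take $r=0$. We recall the depth zero theory. It is worked out for odd $q$ in \cite{LS}; its ingredients, due to Morris and Lusztig, hold for all $q$.

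A cuspidal representation $\pi_i$ of depth zero is compactly induced from the stabilizer of a vertex \cite{Mor2,MP}. The reductive quotient is a product of two finite symplectic groups if $i=0$. If $i\ge1$ it is the product of the two full orthogonal groups given by a decomposition $Q_i=Q^0\perp tQ^1$ with $Q^0,Q^1$ unimodular. In this way, isomorphism classes of pairs $(V_0,\pi_0)$, resp.\ $(Q_i,\pi_i)$, correspond bijectively to ordered pairs $(\rho^0,\rho^1)$ of cuspidal representations of finite symplectic, resp.\ even-dimensional orthogonal, groups.

Let $\tau$ run through the self-dual cuspidal representations of the groups $\GL(d,k_F)$. As $q$ is even, either $d$ is even or $\tau$ is the trivial character $\mathbf 1$ of $k_F^\times$. By Lusztig's classification \cite{Lu}, a cuspidal $\rho$ as above is labelled by a finitely supported family of integers $b_\tau\ge0$, and every family occurs. The family determines the group and $\rho$, except that in the orthogonal case there are two choices of $\rho$ when $b_{\mathbf 1}>0$. The dimension of the underlying space is a sum of contributions of the $\tau$. The Harish-Chandra induction of $\tau\otimes\rho$ has a Hecke algebra with relation $(T+1)(T-q^{e})=0$ \cite[Theorem 8.6]{Lu2}. With $b=b_\tau$, the values are in the two middle columns below.
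$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
&\text{dimension}&e&\text{reducibility points}\\ \hline
d>1&d\,b(b+1)/2&d(2b+1)/2&\frac12(b^0+b^1+1),\ \frac12|b^0-b^1|\\
\tau=\mathbf 1,\ i=0&2b(b+1)&2b+1&b^0+b^1+1,\ |b^0-b^1|\\
\tau=\mathbf 1,\ i\ge1&2b^2&2b&b^0+b^1,\ |b^0-b^1|
\end{array}$$

The depth zero cover of $\tau\otimes\rho^0\otimes\rho^1$ has a Hecke algebra with two generators, coming from the two finite groups \cite{Mor1,Mor2}; let $q^{e^0},q^{e^1}$ be their parameters. The two self-dual cuspidal representations of $\GL(d,F)$ containing $\tau$ then have reducibility points $|e^0\pm e^1|/2d$, by the computation in \cite[\S1.3]{BHS2}. This gives the last column, in which $b^0,b^1$ are the values of $b_\tau$ for $\rho^0,\rho^1$.

For the two points $s,s'$ of a row, $d(\lfloor s^2\rfloor+\lfloor s'^2\rfloor)$ is the sum of the dimension contributions for $b^0$ and $b^1$, plus $1$ in the second row. Hence \emph{every cuspidal representation of depth zero is full}.

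Now fix $N$ and an odd integer $\bar a$, and let $f_0=0,f_1,\dots,f_n$ be all the elements of $t^{-1}k_F[t^{-2}]$ of valuation $\ge-\bar a$. A \emph{depth zero datum} is a family of isomorphism classes $(V_0,\pi_0),(Q_1,\pi_1),\dots,(Q_n,\pi_n)$ as above, of total dimension $2N$. There are finitely many.

\begin{Theorem}\label{packets}
Let $\tilde F$ be a $2$-adic field with residue field $k_F$, whose absolute ramification index is large enough in terms of $q,N,\bar a$. Then $(\pi_i)\mapsto\tilde\pi$ is a bijection from the set of depth zero data onto the set of cuspidal representations of $\Sp(2N,\tilde F)$ whose parameter has the following property: its restriction to wild inertia is a sum of restrictions of quadratic characters of $W_{\tilde F}$ of depth $\le\bar a$, in which each non-trivial term has even multiplicity. The parameter of $\tilde\pi$ is given by Theorem~\ref{jordan}(2).
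\end{Theorem}

\begin{proof}
By Theorem \ref{jordan}, $\tilde\pi$ has the stated property. Suppose two data give the same $\pi$. Then $\pi$ contains both $\theta$ and $\theta'$, so these characters intertwine, and $X$ and $X'$ are conjugate by Lemma \ref{conj}. Theorem \ref{main} then shows that the data are equal. So the map is injective, and we finish by counting.

Take a cuspidal representation with the stated property. Each $\sigma$ in its Jordan set is the twist by some $\tilde\chi_i$ of a self-dual representation of depth zero. So for each $(i,\tau)$ we have two self-dual representations and an unordered pair $\{s,s'\}$ of reducibility points. If $d>1$, one representation is orthogonal and the other symplectic, so exactly one of $s,s'$ is an integer. If $\tau=\mathbf 1$, both are integers, and $s+s'$ has the parity of the multiplicity of $\tilde\chi_i$ on wild inertia: it is odd for $i=0$ and even for $i\geq1$. In all cases the table attaches to $\{s,s'\}$ a unique unordered pair $\{b^0,b^1\}$.

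Fix all these pairs. The number of depth zero data giving them is a product over $(i,\tau)$. Each factor counts the orderings of $\{b^0,b^1\}$ and, in the third row, the two choices for each non-zero $b$. The number of cuspidal representations giving them is bounded, by (A), by another product. Each factor counts the admissible assignments of $s,s'$ to the two self-dual representations, times $2$ for each non-zero integer among $s,s'$; the whole is divided by $2$. We compare the factors.
\begin{itemize}
\item If $d>1$, the assignment is forced by parity. The integral point is non-zero exactly when $b^0\ne b^1$. Both factors are $2$ in that case and $1$ otherwise.
\item If $\tau=\mathbf 1$ and $i\ge1$, say with $b^0\ge b^1$, both factors are $8$ if $b^0>b^1>0$, are $4$ if $b^0=b^1>0$ or $b^0>b^1=0$, and are $1$ if $b^0=b^1=0$.
\item If $\tau=\mathbf 1$ and $i=0$, exchanging $s$ and $s'$ changes the determinant of the parameter, so the assignment is forced by the others. We put the division by $2$ here. Both factors are then $2$ if $b^0\ne b^1$ and $1$ otherwise.
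\end{itemize}
The two products are equal, so our injection is surjective.
\end{proof}

\end{document}
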